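\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\C{{\mathbb C}}
\def\E{\mathsf{E}}
\def\T{\mathsf{T}}
\def\R{\mathsf{R}}
\def\Do{\mathsf{D}}
\def\G{\Gamma}
\def\la{\lambda}
\def\FF{\widehat}

\title{On the asymptotic formula for higher energies\\ of multiplicative subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We give a short self--contained proof of Shkredov's asymptotic formula for the
higher additive energies of a multiplicative subgroup of $\F_p^*$.
No incidence theorem is quoted: the one counting estimate that we need comes
from the roots of a single determinant. The argument yields\\
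$\bullet~$ the formula for all subgroups, with no logarithms in the error term,\\
$\bullet~$ its version for functions invariant under a subgroup,\\
$\bullet~$ short proofs of bounds for trilinear exponential sums and for products
of differences.
}

\section{Introduction}

Fix an odd prime $p$. For a set $A\subseteq\F_p$ and an integer $k\ge1$ consider the
\emph{energy}
$$
\T^+_k(A):=|\{(a_1,\dots,a_{2k})\in A^{2k} ~:~ a_1+\dots+a_k=a_{k+1}+\dots+a_{2k}\}|\,.
$$
It is at least $|A|^{2k}/p$, with equality exactly when the $k$--fold sums are
uniformly distributed. The sum--product principle suggests that for a
multiplicative subgroup $\G\subseteq\F_p^*$ this minimum is approached quickly as
$k$ grows. Upper bounds for $\T_k^+(\G)$ were found by Stepanov's method in
\cite{HBK}, by sum--product estimates in \cite{BGK}, and by incidence geometry in
\cite{S_asym}. The first of the asymptotic formulae in Shkredov's paper \cite{S}
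has the exact main term and places no restriction on the size of the subgroup.

\begin{theorem}[{\cite[Theorem 3]{S}}]
There is an absolute constant $C_*>0$ such that every subgroup $\G\subseteq\F_p^*$
and every integer $k\ge1$ satisfy
$$
0\le \T^+_{2^k}(\G)-\frac{|\G|^{2^{k+1}}}{p}
\le 2^{3k^2}(C_*\log^4p)^{k-1}\,|\G|^{2^{k+1}-\frac{k+7}{2}}\,\T_2^+(\G)\,.
$$
\label{t:old}
\end{theorem}

The proof in \cite{S} passes from $\T^+_s$ to $\T^+_{2s}$ and gains $|\G|^{1/2}$ each
time. This step has three ingredients. The deepest is Rudnev's point--plane
theorem \cite{Rudnev}, which rests on the Guth--Katz theorem \cite{GK} and hence on
the theory of ruled surfaces. The second is a spectral bound for the
point--plane incidence matrix. The third is a truncation and dyadic decomposition
of a convolution power, in which the pieces have to be given mean zero.

Our purpose is to prove Theorem \ref{t:old} from first principles. We keep
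Shkredov's doubling scheme and replace all three ingredients. The resulting
estimate is also stronger.

\begin{theorem}
There is an absolute constant $C>0$ such that every subgroup $\G\subseteq\F_p^*$
and every integer $k\ge1$ satisfy
$$
0\le \T^+_{2^k}(\G)-\frac{|\G|^{2^{k+1}}}{p}
\le C^{k-1}\,|\G|^{2^{k+1}-\frac{k+7}{2}}\left(\T_2^+(\G)-\frac{|\G|^4}{p}\right).
$$
\label{t:main}
\end{theorem}

The whole proof is contained in Sections \ref{sec:prelim} and \ref{sec:main}.
Beyond linear algebra, it uses unique factorization and Gauss's lemma for
polynomials, Parseval's identity, and the triangle inequality.

The algebraic part, Lemma \ref{l:rich}, adapts the method by which Lewko
\cite{Lewko} recently proved the Szemer\'edi--Trotter theorem in arbitrary fields
(see also the independent work of Miao and Xie \cite{MX} and Yu's account
\cite{Yu}). The auxiliary polynomial and its high order of vanishing, that is,
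the first two steps of our lemma, are due to Lewko. He concludes with a
B\'ezout--type multiplicity lemma and a separate count of the points at which a
restriction of the polynomial vanishes identically. We add a few linear factors
to the polynomial, after which its discriminant counts all points at once.
Another short proof of the Szemer\'edi--Trotter theorem is announced in
\cite{two}. We have not seen its text and claim no priority for our variant.

Inserting Lewko's theorem into the argument of \cite{S} would replace only the
first of the three ingredients. The other two disappear for a different reason.
The fourth root of the energy is a norm, so a bound for sets can be integrated
over level sets, and only a constant is lost. The exact main term is recovered
afterwards: whenever the integrated bound is too weak, all nontrivial Fourier
coefficients are already small by Parseval's identity.

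Section \ref{sec:appl}, which is not needed for Theorem \ref{t:main}, derives two
further results of \cite{S} from the same lemmas. We do not treat the
decomposition theorem or the results on $\mathrm{SL}_2(\F_p)$ from that paper.

\section{Notation}

A set is identified with its indicator function. For $f,g:\F_p\to\C$ we put
$$
\FF f(\xi)=\sum_x f(x)e(-\xi x)\,,\qquad (f*g)(x)=\sum_y f(y)g(x-y)\,,\qquad
\|f\|_q^q=\sum_x|f(x)|^q\,,
$$
where $e(x)=e^{2\pi ix/p}$. The convolution of $s$ copies of $f$ is $f^{*s}$, and its
Fourier transform is $\FF f^{\,s}$. Using Parseval's identity
$\|\FF f\|_2^2=p\|f\|_2^2$, we write
\begin{equation}\label{f:T_R}
\T_s^+(f):=\|f^{*s}\|_2^2=\frac1p\sum_{\xi}|\FF f(\xi)|^{2s}\,,\qquad
\R_s(f):=\frac1p\sum_{\xi\ne0}|\FF f(\xi)|^{2s}\,.
\end{equation}
For a set $A$ this agrees with the earlier definition, and
$\R_s(A)=\T^+_s(A)-|A|^{2s}/p$ is the error term to be estimated.
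The two expressions for $\T_s^+$ in \eqref{f:T_R} show that
$\T_2^+(f)\le\T_2^+(|f|)$ and that $\T_2^+(f)^{1/4}$ is a norm.
For two sets let $\E^+(A,B)=\|A*B\|_2^2$.

We write $xA=\{xa : a\in A\}$ and $t_+=\max\{t,0\}$. Logarithms are binary, and the
constants implied by $\ll$ are absolute.

\section{Preliminaries}
\label{sec:prelim}

In the first two statements $A,B\subseteq\F_p$ are nonempty sets, $n=|A||B|$, and
$$
r(x,y):=|\{(a,b)\in A\times B ~:~ ax+b=y\}|\,,\qquad x\in\F_p^*,\ y\in\F_p\,.
$$

\begin{lemma}
For every integer $k\ge 9n/p$ one has
$$
\sum_{x\in\F_p^*}\ \sum_{y\in\F_p}(r(x,y)-k)_+\le\frac{54\,n^2}{k^2}\,.
$$
\label{l:rich}
\end{lemma}

\begin{proof}
Let $m=\min\{|A|,|B|\}$. Since $r(x,y)\le m$, we may assume that $k<m$.
Put $D=\lceil 2n/k\rceil$. As $n\ge m^2$, we have $m\le D\le 3n/k\le p/3$.

\smallskip
\emph{Step 1: an auxiliary polynomial.}
There is a nonzero $G\in\F_p[u,v,s]$, of degree less than $D$ in each of $u,v$ and
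less than $k$ in $s$, such that
\begin{equation}\label{f:vanish}
G(u,au+b,a)=0\quad\mbox{in }\F_p[u]\qquad\mbox{for all }(a,b)\in A\times B\,.
\end{equation}
Indeed, \eqref{f:vanish} consists of $n(2D-1)$ homogeneous linear equations in
$kD^2\ge 2nD$ unknown coefficients.

Multiply $G$ by $u(u-1)\cdots(u-m+1)$, and then keep one copy of each irreducible
factor. We still call the result $G$. It is squarefree, its degrees in $v$ and
$s$ have not increased, and it satisfies \eqref{f:vanish} because $\F_p[u]$ has no
zero divisors. The change of variables $v=su+w$ is invertible, so
$$
F:=G(u,su+w,s)\in\F_p[u,w,s]
$$
is squarefree too. Writing $d=\deg_uF$, we have
\begin{equation}\label{f:degrees}
m\le d\le 2D-2+m<3D\le p\,,\qquad \deg_wF<D\,.
\end{equation}
From now on we regard $F=F(u,w)$ as a polynomial over the field $\K=\F_p(s)$.

\smallskip
\emph{Step 2: multiple roots.}
Fix a pair $(x,y)$ with $r:=r(x,y)>k$ and expand
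$$
F(x+t,\,y-sx)=G(x+t,\,y+st,\,s)=\sum_j c_j(s)\,t^j\,.
$$
The middle expression shows that $\deg c_j<k+j$. By \eqref{f:vanish}, we have
$c_j(a)=0$ whenever $(a,b)\in A\times B$ and $ax+b=y$, and this gives $r$ distinct
roots of $c_j$. Hence $c_j=0$ for all $j\le r-k$. With $F'=\partial F/\partial u$, it
follows that
\begin{equation}\label{f:divides}
(u-x)^{r-k}\quad\mbox{divides both}\quad F(u,y-sx)\quad\mbox{and}\quad F'(u,y-sx)\,.
\end{equation}
These two polynomials are allowed to be zero.

\smallskip
\emph{Step 3: the discriminant.}
Let $M(w)$ be the matrix, in the monomial bases, of the map
$$
(P_1,P_2)\mapsto P_1F+P_2F'\,,\qquad \deg_uP_1<d-1\,,\quad \deg_uP_2<d\,,
$$
into the polynomials in $u$ of degree less than $2d-1$. It is a square matrix of
order $2d-1$, and its entries are polynomials from $\K[w]$ of degree less than $D$.
Thus $\deg_w\det M<6D^2$.

By Gauss's lemma $F$ is squarefree in $\K(w)[u]$. Its irreducible factors have
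degree less than $p$ and therefore have nonzero derivatives, so $F$ and $F'$ are
coprime in this ring. Hence $P_1F+P_2F'=0$ implies $F\mid P_2$, which forces
$P_2=P_1=0$. This shows that $\det M\ne0$.

Now take $(x,y)$ and $r$ as in Step 2. By \eqref{f:divides}, the image of
$M(y-sx)$ consists of multiples of $(u-x)^{r-k}$. Such multiples form a subspace
of codimension $r-k$, because $r-k\le m\le 2d-1$ by \eqref{f:degrees}. (This is why
the extra factors were added in Step 1.) So, after invertible row operations
over $\K$, some $r-k$ rows of $M(w)$ vanish at $w=y-sx$. Therefore $y-sx$ is a root
of $\det M$ of multiplicity at least $r-k$. Different pairs $(x,y)$ give different
elements $y-sx$ of $\K$, whence
$$
\sum_{x\ne0}\sum_y(r(x,y)-k)_+\le\deg_w\det M<6D^2\le 54\,n^2/k^2\,,
$$
as claimed.
\end{proof}

Summation over $k$ turns this into a bound for energies. Estimates of this
shape were deduced from Rudnev's theorem in \cite{AMRS} and \cite{S_asym}. In
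particular, \eqref{f:invariant_set} is the case of \cite[Lemma 13]{S} that is used
there to prove Theorem \ref{t:old}.

\begin{corollary}
If $X\subseteq\F_p^*$ and $1\le|X|\le n$, then
\begin{equation}\label{f:dilates}
\sum_{x\in X}\E^+(xA,B)\ll\frac{|X|n^2}{p}+|X|^{1/2}n^{3/2}\,.
\end{equation}
In particular, if $Q\subseteq\F_p^*$ is a union of cosets of a subgroup
$\G\subseteq\F_p^*$, then
\begin{equation}\label{f:invariant_set}
\T_2^+(Q)\ll\frac{|Q|^4}{p}+\frac{|Q|^3}{|\G|^{1/2}}\,.
\end{equation}
\label{c:energy}
\end{corollary}

\begin{proof}
Put $k_0=\lceil 9n/p+(n/|X|)^{1/2}\rceil$. Every integer $r\ge0$ satisfies
$$
r^2\le2\sum_{k\ge0}(r-k)_+\le 2k_0r+2\sum_{k\ge k_0}(r-k)_+\,.
$$
Since $\sum_y r(x,y)=n$, Lemma \ref{l:rich} gives
$$
\sum_{x\in X}\E^+(xA,B)=\sum_{x\in X}\sum_y r(x,y)^2
\ll k_0|X|n+\sum_{k\ge k_0}\frac{n^2}{k^2}\ll k_0|X|n+\frac{n^2}{k_0}\,.
$$
As $n/|X|\ge1$, this is \eqref{f:dilates}. For a nonempty $Q$ take $A=B=Q$ and $X=\G$.
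Then $|X|\le n$, and every term on the left of \eqref{f:dilates} equals $\T^+_2(Q)$.
\end{proof}

To pass from sets to functions we use a standard interpolation inequality.

\begin{lemma}
Let $g:\F_p\to[0,\infty)$ and $Q_\la=\{x : g(x)>\la\}$, so that
$g=\int_0^\infty Q_\la\,d\la$. Then
$$
\int_0^\infty|Q_\la|\,d\la=\|g\|_1\qquad\mbox{and}\qquad
\int_0^\infty|Q_\la|^{3/4}\,d\la\le 6\,\|g\|_1^{1/2}\|g\|_2^{1/2}\,.
$$
\label{l:layers}
\end{lemma}

\begin{proof}
The identity follows by summing $g(x)=\int_0^\infty Q_\la(x)\,d\la$ over $x$.
For the inequality assume that $g\ne0$ and let $\tau=\|g\|_2^2/\|g\|_1$. Use
$|Q_\la|\le\|g\|_1/\la$ for $\la\le\tau$ and $|Q_\la|\le\|g\|_2^2/\la^2$ for $\la>\tau$.
The integral is then at most
$4\|g\|_1^{3/4}\tau^{1/4}+2\|g\|_2^{3/2}\tau^{-1/2}=6\|g\|_1^{1/2}\|g\|_2^{1/2}$.
\end{proof}

\section{The asymptotic formula}
\label{sec:main}

Let $\G\subseteq\F_p^*$ be a subgroup. As in \cite{S}, we work with
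\emph{$\G$--invariant} functions, meaning that $f(\gamma x)=f(x)$ for all
$\gamma\in\G$ and $x\in\F_p$. Fourier transforms and convolutions of such functions
are again $\G$--invariant.

\begin{theorem}
Let $f:\F_p\to\C$ be $\G$--invariant, and let $|f(0)|\le|\G|^{-1/4}\|f\|_1$.
Then, with an absolute constant $C$, for every integer $s\ge1$ one has
\begin{equation}\label{f:doubling}
\R_{2s}(f)\le C\,|\G|^{-1/2}\,\|f\|_1^{2s}\,\R_s(f)\,.
\end{equation}
Consequently, for every integer $k\ge1$,
\begin{equation}\label{f:iterated}
\R_{2^k}(f)\le C^{k-1}\,|\G|^{\frac{1-k}{2}}\,\|f\|_1^{2^{k+1}-4}\,\R_2(f)\,.
\end{equation}
\label{t:functions}
\end{theorem}

\begin{proof}
Write $h=|\G|$. By homogeneity we may assume that $\|f\|_1=1$. Invariance gives
$|f(x)|\le1/h$ for $x\ne0$, so $\|f\|_\infty\le h^{-1/4}$. Hence the invariant function
$g=f^{*s}$ satisfies $\|g\|_1\le1$ and $\|g\|_\infty\le h^{-1/4}$.
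Put $\Delta=\R_1(g)=\R_s(f)$. Since $\R_2(g)=\R_{2s}(f)$, we have to show that
$\R_2(g)\ll h^{-1/2}\Delta$.

Suppose first that $p\Delta\le h^{1/2}$. For $\xi\ne0$ the function $\FF g$ is
constant on the coset $\xi\G$, so $h|\FF g(\xi)|^2\le p\Delta\le h^{1/2}$. Thus
$$
\R_2(g)\le\Delta\cdot\max_{\xi\ne0}|\FF g(\xi)|^2\le h^{-1/2}\Delta\,.
$$

Suppose now that $p\Delta>h^{1/2}$. Then $1/p<h^{-1/2}\Delta$ and
$\|g\|_2^2\le\Delta+1/p\le2\Delta$. Each set $Q_\la=\{x\ne0 : |g(x)|>\la\}$ is a union
of cosets of $\G$. Apply the triangle inequality for the norm $(\T_2^+)^{1/4}$,
then \eqref{f:invariant_set}, and then Lemma \ref{l:layers} for the restriction
of $|g|$ to $\F_p^*$. We obtain
\begin{align*}
\T_2^+(|g|)^{1/4}&\le|g(0)|+\int_0^\infty\T_2^+(Q_\la)^{1/4}\,d\la\\
&\ll|g(0)|+\int_0^\infty\left(p^{-1/4}|Q_\la|+h^{-1/8}|Q_\la|^{3/4}\right)d\la\\
&\ll|g(0)|+p^{-1/4}+h^{-1/8}\|g\|_2^{1/2}\,.
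\end{align*}
The first term does not exceed the last one, because
$|g(0)|^2\le\|g\|_\infty\|g\|_2$. Therefore
$$
\R_2(g)\le\T_2^+(|g|)\ll\frac1p+h^{-1/2}\|g\|_2^2\ll h^{-1/2}\Delta\,,
$$
and \eqref{f:doubling} holds in both cases. Applying it with
$s=2,4,\dots,2^{k-1}$ gives \eqref{f:iterated}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:old}]
Take $f=\G$ in \eqref{f:iterated}. Here $f(0)=0$, $\|f\|_1=|\G|$, and
$2^{k+1}-4+\frac{1-k}2=2^{k+1}-\frac{k+7}2$. Together with $\R_{2^k}(\G)\ge0$ this is
Theorem \ref{t:main}. Since $\log p\ge1$, Theorem \ref{t:old} follows with $C_*=C$.
\end{proof}

\begin{remark}\rm
If $\sum_xf(x)=0$, then $\R_s(f)=\T_s^+(f)$, and \eqref{f:iterated} is the functional
version \cite[Theorem 25]{S} without its logarithms. That statement has no
hypothesis at the origin, but its proof computes $\|f\|_1$ as a sum over the cosets
of $\G$ and so takes $f(0)=0$. Some hypothesis is necessary. For $\G=\F_p^*$, the
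function with $f(0)=1-1/p$ and $f(x)=-1/p$ elsewhere has $\|f\|_1<2$ and
$\T_s^+(f)=1-1/p$ for all $s$.
\end{remark}

The Bourgain--Glibichuk--Konyagin theorem \cite{BGK} follows in the usual way.

\begin{corollary}
For every $\xi\ne0$ and every integer $k\ge0$ one has
$$
|\FF\G(\xi)|\ll|\G|\left(p\,|\G|^{-\frac{k+4}2}\right)^{1/2^{k+1}}\,.
$$
In particular, if $|\G|\ge p^\delta$ with $\delta>0$, then $k=\lceil2/\delta\rceil$ gives a
saving of a power of $p$.
\end{corollary}

\begin{proof}
Let $f=\G/|\G|$, so that $\R_1(f)\le|\G|^{-1}$. By invariance and
\eqref{f:doubling},
$|\G||\FF f(\xi)|^{2^{k+1}}\le p\,\R_{2^k}(f)\le p\,C^k|\G|^{-1-k/2}$.
It remains to extract the root and note that $C^{k/2^{k+1}}\ll1$.
\end{proof}

\section{On trilinear sums and products of differences}
\label{sec:appl}

We begin with Shkredov's explicit form \cite[Theorem 5]{S} of a theorem of Bourgain
\cite{B}. The plan, which is to add one product $xy$ at a time, is that of
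\cite{S}. The element $0$ has to be excluded, as the example $X=Y=\F_p$, $Z=\{0\}$
shows.

\begin{theorem}
Let $\delta>0$, and let $X,Y,Z\subseteq\F_p^*$ satisfy $|X||Y||Z|\ge p^{1+\delta}$. Then
$$
\sum_{x\in X,\,y\in Y,\,z\in Z}e(xyz)\ll|X||Y||Z|\cdot p^{-\frac{\delta}{8\log(8/\delta)}}\,.
$$
\end{theorem}

\begin{proof}
Necessarily $\delta<2$. We may assume that $|X|\le|Y|\le|Z|$, so that
$|Z|\ge p^{(1+\delta)/3}\ge p^{\delta/2}$. Put $N=|X||Y|$ and
$\mu(t)=N^{-1}|\{(x,y)\in X\times Y : xy=t\}|$. For any nonempty set $B$, the
Cauchy--Schwarz inequality and \eqref{f:dilates} give
$$
\|\mu*B\|_2^2\le\frac{|X|}{N^2}\sum_{x\in X}\E^+(xY,B)
\ll\frac{|B|^2}{p}+\frac{|B|^{3/2}}{N^{1/2}}\,.
$$
By the triangle inequality and Lemma \ref{l:layers}, every probability measure
$\nu$ therefore satisfies $\|\mu*\nu\|_2^2\ll p^{-1}+N^{-1/2}\|\nu\|_2$.

Let $\eta=\max\{1/p,1/N\}$ and $q_l=\eta^{-1}\|\mu^{*l}\|_2^2$, where $\mu^{*0}$ is the
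unit mass at $0$. Then $q_0\le p$ and $q_{l+1}\le C_1\max\{1,q_l\}^{1/2}$ with an
absolute constant $C_1\ge1$. By induction, $q_l\le C_1^2\,p^{2^{-l}}$.
Choose $l=\lceil\log(4/\delta)\rceil\le\log(8/\delta)$, and denote the trilinear sum by
$S$. Since $p\eta/|Z|\le p^{-\delta/2}$, H\"older's inequality and \eqref{f:T_R} yield
$$
\left(\frac{|S|}{N|Z|}\right)^{2l}\le\frac1{|Z|}\sum_\xi|\FF\mu(\xi)|^{2l}
=\frac{p\eta}{|Z|}\,q_l\le C_1^2\,p^{-\delta/2+2^{-l}}\le C_1^2\,p^{-\delta/4}\,.
$$
The theorem follows on taking the root of order $2l$.
\end{proof}

Finally, let $\Do^\times(A)$ be the number of solutions of
$(a_1-a_2)(a_3-a_4)=(a_5-a_6)(a_7-a_8)$ with all $a_i\in A$. The next estimate
contains the bounds $\Do^\times(A)\ll|A|^{13/2-c}$ that are proved for small sets in
\cite[Section 5]{S}. Its real analogue is due to Roche--Newton and Rudnev
\cite{RR}, and over $\F_p$ it can also be deduced routinely from \cite{Lewko}.

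\begin{theorem}
If $A\subseteq\F_p$ and $|A|\ge2$, then $\Do^\times(A)\ll|A|^8/p+|A|^6\log|A|$.
\end{theorem}

\begin{proof}
Let $N=|A|$. At most $4N^6$ solutions have both sides equal to zero. The number
of the others is $\sum_{x\ne0}\rho(x)^2$, where $\rho(x)$ counts the solutions of
$a_1-a_2=x(a_3-a_4)\ne0$. Note that $\rho(x)\le\E^+(xA,A)$ and $\sum_x\rho(x)\le N^4$.
List the values of $\rho$ as $\rho_1\ge\rho_2\ge\cdots$. Applying \eqref{f:dilates} to the
$\min\{j,N^2\}$ elements $x$ with the largest values, we get
$$
\rho_j\ll N^4/p+N^3\min\{j,N^2\}^{-1/2}\,.
$$
So for each $j$ either $\rho_j\ll N^4/p+N^2$, or else $j\le N^2$ and $\rho_j^2\ll N^6/j$.
Hence $\sum_j\rho_j^2\ll N^4(N^4/p+N^2)+N^6\log N$.
\end{proof}

\end{document}
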